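\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The attractor of a rotating condensate: a short proof]
{A short proof of the attractor theorem for a dissipative model of rotating Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheskidov, Marahrens and Sparber on the damped Gross-Pitaevskii equation with harmonic trap and rotation. It yields global well-posedness in the energy space, the global attractor, and the bound on its dimension with the same dependence on the parameters. The proof consists of energy estimates and a packing argument. It uses neither the kernel of the linear semigroup nor any abstract theorem on attractors or their dimension. It also covers all energy-subcritical powers and gives attraction in the energy norm.
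\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}
A Bose-Einstein condensate that is stirred fast enough develops vortices, which settle into a lattice. The Gross-Pitaevskii equation is conservative, and to model this relaxation Tsubota, Kasamatsu and Ueda \cite{TKU} added a damping term to it. With a general power nonlinearity and rescaled time, their equation reads
\begin{equation}\label{eq}
-e^{i\vartheta}\partial_t\psi=H\psi+\lambda|\psi|^{2\sigma}\psi-\mu\psi,\qquad
H=-\frac12\Delta+\frac{\omega^2}{2}|x|^2-\Omega L,
\end{equation}
where $x\in\R^d$ and $L=-i(x_1\partial_2-x_2\partial_1)$. Here $\omega$ is the trap frequency, $\Omega$ the rotation speed, $\lambda$ the interaction strength and $\mu$ the chemical potential. We write
\[
z=e^{-i\vartheta}=\gamma+i\beta,\qquad \eta=1-\Omega^2/\omega^2,\qquad p=2\sigma+2.
\]

\subsection{Mathematical setting and main result}
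Equation \eqref{eq} is of complex Ginzburg-Landau type. For such equations without trap and rotation, solutions are constructed by compactness in \cite{GV,COSY}, and attractors on bounded domains are treated in \cite{Te}. The long time behavior of \eqref{eq} itself was described by Cheskidov, Marahrens and Sparber \cite{CMS}. Antonelli and Shakarov \cite{AS} later studied a mass-preserving variant with energy-subcritical powers, building on the kernel bounds of \cite{CMS}. Our aim is a simpler proof of the main theorem of \cite{CMS}.

Let $\Sigma=\{u\in H^1(\R^d):|x|u\in L^2(\R^d)\}$. We denote the norms of $L^2$ and $L^r$ by $\|\cdot\|$ and $\|\cdot\|_r$. All spaces are regarded as real, with the pairing $(u,v)=\re\int u\bar v\,dx$. The \emph{mass}, \emph{energy} and \emph{free energy} are
\[
M(u)=\|u\|^2,\qquad E(u)=(Hu,u)+\frac{\lambda}{\sigma+1}\|u\|_p^p,\qquad F=E-\mu M.
\]
A (strong) \emph{solution} is a continuous $\Sigma$-valued function that satisfies \eqref{eq} in the dual space $\Sigma^*$. Along a solution we write $M(t)$ for $M(\psi(t))$, and likewise for $E$ and $F$.

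\begin{theorem}\label{main}
Let $d\in\{2,3\}$, $\omega>|\Omega|$, $|\vartheta|<\frac\pi2$, $\mu\in\R$, $\lambda\ge0$, and let $\sigma>0$ satisfy $(d-2)\sigma<2$.

{\rm(i)} Each $\psi_0\in\Sigma$ is the initial value of exactly one solution $\psi(t)=S(t)\psi_0$ in $C([0,\infty);\Sigma)$. For all $t\ge0$,
\begin{gather}
M(t)+2\gamma\int_0^t\Big(F(\tau)+\frac{\lambda\sigma}{\sigma+1}\|\psi(\tau)\|_p^p\Big)d\tau=M(0),\label{mass}\\
F(t)+2\gamma\int_0^t\|\partial_t\psi(\tau)\|^2\,d\tau=F(0).\label{energy}
\end{gather}

{\rm(ii)} Let $\lambda>0$. The set
\begin{equation}\label{defA}
\A=\{\psi(0):\psi\in C(\R;\Sigma)\text{ solves \eqref{eq}}\}
\end{equation}
is compact and connected in $L^2$, satisfies $S(t)\A=\A$ for all $t\ge0$, and
\begin{equation}\label{attr}
\lim_{t\to\infty}\ \sup_{\psi_0\in\Sigma}\ \inf_{u\in\A}\|S(t)\psi_0-u\|=0.
\end{equation}
If $\mu\le\frac{\omega d}{2}$, then $\A=\{0\}$.

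{\rm(iii)} Let $\lambda,\mu>0$ and $\sigma\ge\frac2d$. Put $\alpha=\frac{d\sigma}{2\sigma+2-d\sigma}$ and
\[
\delta=\limsup_{t\to\infty}\,\sup_{u\in\A}\frac1t\int_0^t\|S(\tau)u\|_p^{2\sigma(1+\alpha)}d\tau,\qquad
\nu=\bigg[\Big(\frac\mu\eta\Big)^{d+1}+\Big(\frac{\lambda|\beta|}{\gamma\eta}\Big)^{1+\alpha}\delta\bigg]^{\frac1{d+1}}.
\]
Then $K=\sup_\A E$ is finite and $\delta\le((\sigma+1)K/\lambda)^{2\sigma/(2\sigma+2-d\sigma)}$. There is $C_*=C_*(\omega,d,\sigma)$ such that the Hausdorff and fractal dimensions of $\A$ in $L^2$ obey
\[
\dim_{\rm H}\A\le\dim_{\rm F}\A\le C_*\nu^d.
\]
For $n\ge C_*\nu^d$, the linearized flow along $\A$ contracts $n$-volumes exponentially.
\end{theorem}

This contains \cite[Theorem 1.1]{CMS}, where $\sigma<\frac32$ is assumed if $d=3$. In particular, (iii) is the bound $(\kappa_2/\kappa_1)^{d/(d+1)}$ of \cite[Proposition 6.10]{CMS}. Indeed, in the notation used there, the choice $c'=c''=1$ and $c=4C_*^{-1-1/d}$ gives $\kappa_1=C_*^{-1-1/d}\gamma\eta$ and $\kappa_2=\gamma\eta\nu^{d+1}$.

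The proof is shortened in three places.
\begin{itemize}
\item Since \eqref{mass} and \eqref{energy} hold exactly for Galerkin approximations, global solutions can be constructed at once. This removes Mehler's formula, the kernel and commutator estimates, and the whole local theory.
\item The two identities say that $M'\le-2\gamma F$ and that $F$ is nonincreasing, so $2\gamma tF(t)\le M(0)$. Hence $\{F\le1\}$ is absorbing. This set is also positively invariant, $L^2$-compact and star-shaped, so $\A$ is a decreasing intersection of compact connected sets. This replaces the Gronwall argument with test functions and the theory of evolutionary systems used in \cite{CMS}.
\item We bound the growth rate of $n$-volumes by an affine function of $n$. One packing argument then gives the dimension, in place of the general theorem quoted in \cite{CMS}. No information on the eigenvalues of $H$ is needed.
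\end{itemize}

The individual tools are not new. The convexity argument for \eqref{energy} is that of Brezis \cite[Lemme 3.3]{Br}, and bounds like $2\gamma tF(t)\le M(0)$ are familiar for gradient flows. Lemma \ref{local} is a form of \cite[Lemma 5.1]{CMS}, and the trace computation follows \cite{CMS,Te}. The inequalities in Lemma \ref{LT} go back to \cite{LT,GMT}, and we prove them by Rumin's method \cite{Ru}. Covering by ellipsoids is due to Douady and Oesterl\'e \cite{DO}, and its use for the fractal dimension in the form needed here to Chepyzhov and Ilyin \cite{CI}; see also the survey \cite{Ze}. All of these steps are proved below. We quote only textbook facts, chiefly the Gagliardo-Nirenberg inequality, Rellich's theorem and Lions' theorem on linear parabolic equations.

Section \ref{sec:prelim} contains two linear estimates, and Section \ref{sec:exist} proves (i). The absorbing set is found in Section \ref{sec:bounds}. Parts (ii) and (iii) are proved in Section \ref{sec:attr}.

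\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the parameters of \eqref{eq}.

\subsection{The linear Hamiltonian}
We use the norm $\|u\|_\Sigma^2=\frac12\|\nabla u\|^2+\frac{\omega^2}2\|xu\|^2$, which controls $\|u\|^2$ by the proof below. The operator $H:\Sigma\to\Sigma^*$ is bounded and Hermitian, so $(zHu,u)=\gamma(Hu,u)$.

\begin{lemma}\label{form}
For $u\in\Sigma$ we have $(Hu,u)\ge\frac\eta2\|u\|_\Sigma^2$ and $(Hu,u)\ge\frac{\omega d}2\|u\|^2$.
\end{lemma}

\begin{proof}
With $A_j=\partial_j+\omega x_j$, integration by parts gives
\[
Q:=\tfrac12\sum_j\|A_ju\|^2=\|u\|_\Sigma^2-\tfrac{\omega d}2\|u\|^2 .
\]
Moreover $2\omega L=-i(A_1^*A_2-A_2^*A_1)$, so $\omega|(Lu,u)|\le\|A_1u\|\,\|A_2u\|\le Q$. Thus $(Hu,u)\ge\frac{\omega d}2\|u\|^2+(1-\frac{|\Omega|}\omega)Q$, and $1-\frac{|\Omega|}\omega\ge\frac\eta2$.
\end{proof}

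The embedding $\Sigma\subset L^2$ is compact, by Rellich's theorem and the weight $|x|$. The Gagliardo-Nirenberg inequality gives
\begin{equation}\label{GN}
\|u\|_p\le C\|u\|_\Sigma^{s}\|u\|^{1-s},\qquad s=\frac{d\sigma}{2\sigma+2}<1.
\end{equation}
So on bounded subsets of $\Sigma$, convergence in $L^2$ implies convergence in $L^p$ and weak convergence in $\Sigma$. Hence $E$ and $F$ are $L^2$-lower semicontinuous on such sets.

\subsection{The linearized equation}
The map $f(u)=\lambda|u|^{2\sigma}u$ is $C^1$ from $L^p$ to $L^{p'}\subset\Sigma^*$, with $\|f'(u)\|_{L^p\to L^{p'}}\le C\|u\|_p^{2\sigma}$. The energy is convex on $\Sigma$, with derivative $2(Hu+f(u))$. Setting $G(u)=Hu+f(u)-\mu u$, we write \eqref{eq} as $\partial_t\psi=-zG(\psi)$.

\begin{lemma}\label{linear}
Let $B(t):L^p\to L^{p'}$ be real-linear, continuous in $t\in[0,T]$, and of norm at most $R$. For $\xi\in L^2$ and $g\in L^2(0,T;L^{p'})$, the problem
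\[
\partial_tw+z(H-\mu+B)w=g,\qquad w(0)=\xi,
\]
has exactly one solution in $W=L^2(0,T;\Sigma)\cap H^1(0,T;\Sigma^*)$, and
\begin{equation}\label{lin}
\sup_{[0,T]}\|w\|^2+\int_0^T\|w\|_\Sigma^2\,dt\le C_{R,T}\Big(\|\xi\|^2+\int_0^T\|g\|_{p'}^2\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $z(H-\mu+B):\Sigma\to\Sigma^*$ is uniformly bounded and continuous in $t$. By Lemma \ref{form}, \eqref{GN} and Young's inequality,
\[
(z(H-\mu+B)w,w)\ge\tfrac{\gamma\eta}2\|w\|_\Sigma^2-|\mu|\,\|w\|^2-R\|w\|_p^2\ge\tfrac{\gamma\eta}4\|w\|_\Sigma^2-C_R\|w\|^2.
\]
For operators with these properties, Lions' theorem \cite[Chapter 3]{LM} gives a unique solution in $W$. Elements of $W$ are continuous in $L^2$ and satisfy $\frac{d}{dt}\|w\|^2=2(\partial_tw,w)$. Gronwall's lemma now yields \eqref{lin}.
\end{proof}

If $\psi$ and $\psi+w$ solve \eqref{eq}, the lemma applies to $w$ with $B=\int_0^1f'(\psi+\theta w)\,d\theta$ and $g=0$. Therefore
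\begin{equation}\label{lip}
\sup_{[0,T]}\|w\|^2+\int_0^T\|w\|_\Sigma^2\,dt\le C\|w(0)\|^2,
\end{equation}
where $C$ also depends on $T$ and on a bound for the two solutions in $\Sigma$.

\section{Global well-posedness}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Uniqueness follows from \eqref{lip}, so it suffices to construct the solution on $[0,T)$ for arbitrary $T$.

Take increasing finite-dimensional complex subspaces $Y_N\subset\Sigma$ that contain $\psi_0$ and have dense union. Let $P_N$ be the $L^2$-orthogonal projection onto $Y_N$, extended to $\Sigma^*$, and solve the ordinary differential equation
\[
\partial_t\psi_N=-zP_NG(\psi_N),\qquad\psi_N(0)=\psi_0.
\]
Pairing it with $\psi_N$ and with $z\partial_t\psi_N$ shows that $\psi_N$ satisfies \eqref{mass} and \eqref{energy}. The first identity gives $M'\le2\gamma|\mu|M$, so $M$ is bounded on $[0,T]$. The second then bounds $E$ and $\int\|\partial_t\psi_N\|^2dt$. Thus $\psi_N$ exists on $[0,T]$ and is bounded in $C([0,T];\Sigma)\cap H^1(0,T;L^2)$.

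By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];L^2)$, and by \eqref{GN} also in $C([0,T];L^p)$. The limit $\psi$ is bounded in $\Sigma$ and belongs to $H^1(0,T;L^2)$. For each $t$ we have $G(\psi_N(t))\rightharpoonup G(\psi(t))$ boundedly in $\Sigma^*$, so $\partial_t\psi=-zG(\psi)$. Pairing this with $\psi$ gives \eqref{mass}.

To prove \eqref{energy}, note that $g:=H\psi+f(\psi)=\mu\psi-\bar z\partial_t\psi$ lies in $L^2(0,T;L^2)$. Since $E$ is convex, for almost every $\tau$ and every $t$,
\begin{equation}\label{convex}
E(\tau)-E(t)\le2\big(g(\tau),\psi(\tau)-\psi(t)\big).
\end{equation}
Let $E_h(t)$ be the mean of $E$ over $I=[t,t+h]$. Averaging \eqref{convex} over $\tau\in I$ gives
\[
E_h(t)-E(t)\le2\|g\|_{L^2(I;L^2)}\|\partial_t\psi\|_{L^2(I;L^2)}\to0\qquad(h\downarrow0).
\]
Together with lower semicontinuity, this shows that $E_h(t)\to E(t)$ for every $t<T$. Next, with $\psi^h(\tau)=(\psi(\tau+h)-\psi(\tau))/h$, two applications of \eqref{convex} give
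\[
2\int_0^t\big(g(\tau),\psi^h(\tau)\big)d\tau\le E_h(t)-E_h(0)\le2\int_0^t\big(g(\tau+h),\psi^h(\tau)\big)d\tau.
\]
Letting $h\downarrow0$ we find $E(t)-E(0)=2\int_0^t(g,\partial_t\psi)\,d\tau$, which is \eqref{energy}.

In particular $E(t)$ is continuous, and hence so is $(H\psi(t),\psi(t))$. This form is the square of an equivalent Hilbert norm on $\Sigma$, and $\psi$ is weakly continuous in $\Sigma$. Hence $\psi\in C([0,T);\Sigma)$.
\end{proof}

\section{An absorbing set}\label{sec:bounds}

From now on $\lambda>0$. The next lemma will be used twice, for the mass and for the dimension.

\begin{lemma}\label{local}
Let $\theta>0$ and $k=(\frac1\theta+\frac d2)^{-1}$. Every $0\le\rho\in L^1(\R^d)$ satisfies
\[
\Big(\int\rho\,dx\Big)^{1+k}\le C(d,\theta)\int\big(|x|^2\rho+\rho^{1+\theta}\big)dx.
\]
\end{lemma}

\begin{proof}
For $y>0$ we have $(y-|x|^2)\rho\le\rho^{1+\theta}+(y-|x|^2)_+^{1+1/\theta}$, as one sees by comparing $\rho^\theta$ with $y-|x|^2$. The last term has integral $C_0y^{1+1/k}$. Integrate, and choose $y$ so that $C_0y^{1/k}=\frac12\int\rho$.
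\end{proof}

\begin{proposition}\label{absorb}
The set $X=\{u\in\Sigma:F(u)\le1\}$ is bounded in $\Sigma$, and
\begin{equation}\label{univ}
F(S(1+t)\psi_0)\le C/t\qquad\text{for all }\psi_0\in\Sigma,\ t>0.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{local} with $\rho=|u|^2$ and $\theta=\sigma$, together with Lemma \ref{form}, gives $M^{1+k}\le CE$. Hence
\[
F\ge\tfrac12E-C\ge cM^{1+k}-C,
\]
and $X$ is bounded. By \eqref{mass}, $M$ is $C^1$ along a solution and $M'\le-2\gamma F$. So there are constants $M_*$ and $c$ such that $M'\le-cM^{1+k}$ whenever $M\ge M_*$. If $M(1)>M_*$, it follows that $M>M_*$ and $(M^{-k})'\ge ck$ on $[0,1]$, whence $M(1)\le(ck)^{-1/k}$. In either case $M(1)\le C$. Since $F$ is nonincreasing,
\[
2\gamma tF(1+t)\le2\gamma\int_1^{1+t}F\,d\tau\le M(1)\le C.\qedhere
\]
\end{proof}

\section{The attractor and its dimension}\label{sec:attr}

\subsection{Construction of the attractor}
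All topological notions here refer to $L^2$.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
The set $X$ is compact, since it is bounded in $\Sigma$ and $F$ is lower semicontinuous. It is connected, since $F(\theta u)\le\theta^2F(u)$ for $0\le\theta\le1$. By \eqref{energy} and \eqref{lip}, $S(t)$ maps $X$ continuously into itself. Thus the sets $S(t)X$ are nonempty, compact, connected and decreasing in $t$. Their intersection $\A'$ is therefore nonempty, compact and connected, and each of its neighborhoods contains $S(t)X$ for large $t$. By \eqref{univ} there is $t_0$ with $S(t_0)\Sigma\subset X$, so \eqref{attr} holds for $\A'$.

Clearly $S(t)\A'\subset\A'$. Conversely, let $u\in\A'$. The sets $\{v\in S(\tau)X:S(t)v=u\}$ are nonempty, compact and decreasing in $\tau$, so they have a common point. Hence $S(t)\A'=\A'$.

Taking successive preimages in $\A'$ under $S(1)$, we obtain a solution on $\R$ through any point of $\A'$. Conversely, a solution on $\R$ satisfies $\psi(0)=S(t+t_0)\psi(-t-t_0)\in S(t)X$ for all $t\ge0$. So $\A'$ is the set $\A$ in \eqref{defA}.

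Finally, $F\le0$ on $\A$ by \eqref{univ} and invariance. If $\mu\le\frac{\omega d}2$, Lemma \ref{form} gives $F(u)>0$ for $u\ne0$, so $\A=\{0\}$.
\end{proof}

\begin{remark}
The set $\A$ is also compact and attracting in $\Sigma$, a point left open in \cite[Section 6]{CMS}. It suffices to show that $S(1):(X,\|\cdot\|)\to\Sigma$ is continuous. Let $u_j\to u$ in $L^2$ within $X$. By \eqref{energy} and the integral term in \eqref{lip},
\[
\limsup_jF(S(1)u_j)\le\lim_j\frac1h\int_{1-h}^1F(S(t)u_j)\,dt=\frac1h\int_{1-h}^1F(S(t)u)\,dt .
\]
As $h\downarrow0$, the right side tends to $F(S(1)u)$. So the energies converge, and the weak convergence $S(1)u_j\rightharpoonup S(1)u$ in $\Sigma$ is strong.
\end{remark}

\subsection{The dimension bound}
Assume now that $\mu>0$ and $\sigma\ge\frac2d$. In this subsection $c$ and $C$ depend only on $\omega$, $d$ and $\sigma$.

\begin{lemma}\label{LT}
Let $\chi_1,\dots,\chi_n\in\Sigma$ be orthonormal for $(\cdot,\cdot)$. Put $\rho=\sum|\chi_j|^2$ and $\K=\sum\|\chi_j\|_\Sigma^2$. Then, with $s$ as in \eqref{GN},
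\[
n^{1+1/d}\le C\K,\qquad\|\rho\|_{\sigma+1}\le C\K^s.
\]
\end{lemma}

\begin{proof}
For $y>0$ write $\chi_j=\chi_j^<+\chi_j^>$, where $\chi_j^<$ keeps the frequencies of length at most $\sqrt y$. The real and imaginary parts of $\chi_j^<(x)$ are the scalar products of $\chi_j$ with two functions, independent of $j$, of squared norm $Cy^{d/2}$. Bessel's inequality gives $\sum_j|\chi_j^<(x)|^2\le Cy^{d/2}$. By Plancherel's theorem and the triangle inequality in $\mathbb C^n$,
\[
2\K\ge\sum_j\|\nabla\chi_j\|^2=\int\!\!\int_0^\infty\sum_j|\chi_j^>|^2\,dy\,dx
\ge\int\!\!\int_0^\infty\big(\sqrt\rho-Cy^{d/4}\big)_+^2\,dy\,dx=c\int\rho^{1+2/d}dx.
\]
The first claim now follows from Lemma \ref{local} with $\theta=\frac2d$, since $\int\rho=n$. For the second, note that $|\nabla\sqrt\rho|^2\le\sum|\nabla\chi_j|^2$. As $p\ge2+\frac4d$, the Gagliardo-Nirenberg inequality gives
\[
\|\sqrt\rho\|_p\le C\|\nabla\sqrt\rho\|^{\zeta}\|\sqrt\rho\|_{2+4/d}^{1-\zeta}\le C\K^{s/2},
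\]
where $\zeta\in[0,1)$ is determined by $s=\zeta+(1-\zeta)\frac d{d+2}$.
\end{proof}

For $u\in\A$ and $\psi(t)=S(t)u$, let $D_t(u)\xi=\phi(t)$ be the solution, given by Lemma \ref{linear}, of
\[
\partial_t\phi=\mathcal L\phi:=-z\big(H-\mu+f'(\psi)\big)\phi,\qquad\phi(0)=\xi.
\]
Since $\A\subset X$, the number $K=\sup_\A E$ is finite, and $\|\psi\|_p^p\le(\sigma+1)K/\lambda$. This is the bound on $\delta$ stated in (iii). In particular $0<\nu<\infty$.

\begin{lemma}\label{volume}
Let $a=\gamma\eta\nu$. There is a number $m=C\nu^d$ such that, for all large $t$, all $u\in\A$ and all $n\ge1$, the map $D_t(u)$ multiplies $n$-volumes by at most $e^{at(m-n)}$.
\end{lemma}

\begin{proof}
Let $\Gamma=\det((\phi_i,\phi_j))$ be the squared volume spanned by $n$ solutions of the linearized equation. It is absolutely continuous, and $\Gamma'=0$ almost everywhere on $\{\Gamma=0\}$. At almost every other time, Jacobi's formula gives $\Gamma'=2\Gamma\sum_j(\mathcal L\chi_j,\chi_j)$, where the $\chi_j$ form an orthonormal basis of the real span of the $\phi_j$.

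Writing $\psi\bar\chi=y_1+iy_2$, we have pointwise
\[
\re\big(z\bar\chi f'(\psi)\chi\big)=\gamma\lambda|\psi|^{2\sigma}|\chi|^2+2\sigma\lambda|\psi|^{2\sigma-2}(\gamma y_1^2-\beta y_1y_2)\ge-\sigma\lambda|\beta||\psi|^{2\sigma}|\chi|^2 .
\]
Put $b=\lambda|\beta|/(\gamma\eta)$. By Lemma \ref{form} and $\mu/\eta\le\nu$,
\begin{equation}\label{trace}
\frac1{\gamma\eta}\sum_j(\mathcal L\chi_j,\chi_j)\le-\frac12\K+\nu n+\sigma b\int|\psi|^{2\sigma}\rho\,dx.
\end{equation}
Since $1+\alpha=1/(1-s)$, Lemma \ref{LT} and the inequalities of H\"older and Young give
\begin{gather*}
2\nu n\le\tfrac14\K+C\nu^{d+1},\\
\sigma b\int|\psi|^{2\sigma}\rho\,dx\le Cb\|\psi\|_p^{2\sigma}\K^s\le\tfrac14\K+C\big(b\|\psi\|_p^{2\sigma}\big)^{1+\alpha}.
\end{gather*}
So \eqref{trace} is at most $-\nu n+C\nu^{d+1}+C(b\|\psi\|_p^{2\sigma})^{1+\alpha}$. By the definitions of $\delta$ and $\nu$, the mean of $(b\|\psi\|_p^{2\sigma})^{1+\alpha}$ over $[0,t]$ is at most $2\nu^{d+1}$ for large $t$, uniformly in $u$. Integration in time completes the proof.
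\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iii)}]
It remains to show that $\dim_{\rm F}\A\le m$; we can then take $C_*\nu^d=2m$. Let $\mathcal N(\eps)$ be the least number of closed $\eps$-balls, centered in $\A$, that cover $\A$. By definition, $\dim_{\rm F}\A=\limsup_{\eps\to0}\log\mathcal N(\eps)/\log(1/\eps)$, and this dominates $\dim_{\rm H}\A$. Fix $t$ so large that Lemma \ref{volume} applies and $r:=3e^{-at}<\frac14$.

We first claim that, for all small $\eps$,
\begin{equation}\label{diff}
\|S(t)v-S(t)u-D_t(u)(v-u)\|\le\tfrac12r\eps\qquad\text{if }u,v\in\A,\ \|v-u\|\le\eps.
\end{equation}
Let $\psi=S(\cdot)u$, $w=S(\cdot)v-\psi$ and $\phi=D_{\cdot}(u)(v-u)$. Then $w-\phi$ solves the problem of Lemma \ref{linear} with $B=f'(\psi)$, $\xi=0$ and
\[
g=-z\int_0^1\big(f'(\psi+\theta w)-f'(\psi)\big)w\,d\theta.
\]
By \eqref{lip} and \eqref{GN}, $\sup_{[0,t]}\|w\|_p\to0$ as $\eps\to0$, uniformly in $u$ and $v$. The segments joining points of $\A$ form a compact subset of $L^p$, on which $f'$ is uniformly continuous. Hence $\|g\|_{p'}\le o(1)\|w\|_\Sigma$. Now \eqref{lin} and \eqref{lip} give $\|w(t)-\phi(t)\|=o(\eps)$ uniformly, which proves \eqref{diff}.

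Let $u\in\A$, and let $v_1,\dots,v_J\in\A$ be points within distance $\eps$ of $u$ whose images under $S(t)$ have mutual distances greater than $4r\eps$. Put $\xi_i=(v_i-u)/\eps$. By \eqref{diff}, the points $D_t(u)\xi_i$ have mutual distances greater than $3r$. They lie in a finite-dimensional ellipsoid, namely the image under $D_t(u)$ of the unit ball in the real span of the $\xi_i$.

Let $\ell_1,\dots,\ell_n$ be those semiaxes of this ellipsoid that are at least $r$, and project orthogonally onto the corresponding axes. Each point moves by at most $r$. So we obtain $J$ points with mutual distances greater than $r$ in an $n$-dimensional ellipsoid $\mathcal E$ that contains the centered ball of radius $r$. The balls of radius $r/2$ around these points are disjoint and lie in $\frac32\mathcal E$. Comparing volumes and using Lemma \ref{volume}, we get
\[
J\le(3/r)^n\,\ell_1\cdots\ell_n\le e^{atn}e^{at(m-n)}=e^{atm}.
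\]
(If $n=0$, then $J\le1$, and the bound holds as well.)

Taking $J$ maximal, we cover the image under $S(t)$ of the $\eps$-ball in $\A$ around $u$ by at most $e^{atm}$ balls of radius $4r\eps$ centered in $\A$. Since $S(t)\A=\A$, it follows that $\mathcal N(4r\eps)\le e^{atm}\mathcal N(\eps)$ for all small $\eps$. Iteration gives
\[
\dim_{\rm F}\A\le\frac{atm}{\log(1/(4r))}=\frac{atm}{at-\log12},
\]
and we let $t\to\infty$.
\end{proof}

\begin{remark}
The dimension is finite for $0<\sigma<\frac2d$ too. In that case $|\psi|^{2\sigma}\le1+|\psi|^{4/d}$, so Lemma \ref{LT} with the exponent $\frac2d$ gives
\[
\int|\psi|^{2\sigma}\rho\,dx\le n+C\|\psi\|_{2+4/d}^{4/d}\K^{d/(d+2)}.
\]
Inserting this in \eqref{trace}, with $\nu=\mu/\eta$, yields Lemma \ref{volume} with $a=1$ and some finite $m$. The packing argument is unchanged.
\end{remark}

\end{document}
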